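# Local convergence of the log-concave maximum likelihood estimator under misspecification

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the sampling distribution is not log-concave, the log-concave maximum likelihood estimator converges to its log-concave projection. Jankowski [*Ann. Statist.* **42** (2014) 625–653] conjectured that in one dimension the rate is $n^{1/2}$, both at misspecified points and for linear functionals, and left higher dimensions open. We prove both conjectures under a mild tail condition and no smoothness assumptions, and we show that a finite variance alone is not enough. The main tool is a Lipschitz inequality for the log-concave projection, a version of Marshall's lemma in which both distributions are arbitrary. It yields the limit distributions, and also a $Cn^{-1/2}$ bound on the expected Kolmogorov error that is uniform over all log-concave densities. In higher dimensions the rate $n^{1/2}$ fails. For a class of distributions on the cube that are misspecified in $k\ge1$ directions and curved in $m\le3$ others, the local rate is $n^{2/(4+m)}$ up to logarithms, whatever the value of $k$.

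## 1. Introduction

The log-concave maximum likelihood estimator (MLE) $\hat f_n$ needs no tuning parameter, and it has a well-defined target even when the model is wrong. If the observations have a distribution $P$ on $\mathbb R^d$ with a finite mean, not concentrated on a hyperplane, then $\hat f_n$ converges to

$$q=\operatorname*{argmax}_{f\text{ log-concave density}}\int\log f\,dP ,$$

the *log-concave projection* of $P$ [Cule and Samworth (2010); Dümbgen, Samworth and Schuhmacher (2011), henceforth DSS]. Inference about $q$ requires the size and the distribution of $\hat f_n-q$.

For decreasing densities these are known. Patilea (2001) obtained the global rate $n^{1/3}$ for the Grenander estimator under misspecification. Jankowski (2014) showed that the rate is $n^{1/2}$ at misspecified points and for linear functionals, and found the limits. She conjectured the same two rates for the univariate log-concave MLE, and raised the case $d>1$ as an open question.

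The results available for the log-concave MLE do not reach these conjectures. Balabdaoui et al. (2013) treat misspecification for probability mass functions. For densities, Barber and Samworth (2021) prove that the projection is locally Hölder continuous of order $1/4$ from the Wasserstein to the Hellinger distance, and that this order is sharp. Their rate for $\hat f_n$ is at best $n^{1/4}$. The local theory of Dümbgen and Rufibach (2009) and Balabdaoui, Rufibach and Wellner (2009) assumes a correct model.

One obstacle has been the lack of an analogue of Marshall's (1970) lemma, which says that the Grenander projection contracts the Kolmogorov distance. Dümbgen, Rufibach and Wellner (2007) have a version for the least squares estimator of a convex density. Kim, Guntuboyina and Samworth (2018) have one for the log-concave MLE when the true density is log-affine, with a constant that depends on the range of the data. Both compare the estimator with a member of the model.

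In Section 2 we state an inequality that compares the projections of two arbitrary distributions on $\mathbb R$, with a universal constant. It gives the conjectured rates under a tail condition that allows atoms, heavy tails and any configuration of knots. We also construct a density with finite variance for which the local rate $n^{1/2}$ fails. In Section 3 we find the limit distributions, assuming a continuous density and finitely many affine pieces. Section 4 concerns $d>1$. The longer proofs are in Section 6.

These results have three consequences. First, the univariate conjectures are settled. Second, we obtain a bound that is, to our knowledge, new even for a correct model: the distribution function of $\hat f_n$ has expected Kolmogorov error at most $Cn^{-1/2}$ for every log-concave density. Lastly, the rate $n^{1/2}$ at misspecified points is particular to $d=1$. In the multivariate class that we study, misspecification removes from the rate only those directions in which it occurs. The theorem covers arbitrarily large $d$, whereas the adaptation results of Feng et al. (2021) for correct models concern $d\le3$.

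## 2. The log-concave projection and pointwise convergence under misspecification

Let $d=1$. All distributions are nondegenerate with a finite mean, and log-concave densities are upper semicontinuous. We write $F$ for the distribution function of $P$, $G$ for that of $q$, and $\bar F=1-F$, $\bar G=1-G$. Let $I$ be the interior of the convex hull of the support of $P$. Then $q>0$ on $I$, and $q=0$ outside the closure of $I$. A *knot* is a point of $I$ with no neighbourhood on which $\log q$ is affine. The components of the set of the other points of $I$ are the *affine pieces*.

**Theorem 2.1** (DSS, Theorems 2.7 and 2.15). *A log-concave density $q$ is the projection of $P$ if and only if*

$$H(x)=\int_{-\infty}^x(F-G)$$

*is nonnegative, tends to $0$ at $+\infty$, and vanishes at the knots and outside the interior of the support of $q$. If $P_n\to P$ in the $L_1$-Wasserstein distance, then the projections converge in $L_1$ and locally uniformly on $I$.*

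The *misspecified region* is the open set $\mathcal M=\{H>0\}$. Each of its components lies in an affine piece.

For example, let $p$ be the density of $\frac12N(-\theta,1)+\frac12N(\theta,1)$ with $\theta>1$, and let $a$, beyond the positive mode, solve $2ap(a)=P([-a,a])$. Then

$$q=p(a)\text{ on }[-a,a],\qquad q=p\text{ elsewhere},\qquad \mathcal M=(-a,a). \tag{2.1}$$

The projection preserves the mean, so it cannot be continuous in the Kolmogorov distance alone. We therefore use a norm that also measures the tails. The projection is affine equivariant, and we call $P$ *standardized* if $|EX|\le1$ and $1/2\le E|X-EX|\le2$. Put

$$\mu_+(x)=E(X-x)_+,\qquad \mu_-(x)=E(x-X)_+ .$$

For a function $\Delta$, put

$$S_+(x)=\sup_{y\ge x}\Big|\int_y^\infty\Delta\Big|,\qquad S_-(x)=\sup_{y\le x}\Big|\int_{-\infty}^y\Delta\Big|,$$

with improper integrals allowed. With the convention $0/0=0$, define

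$$\|\Delta\|_P=\sup_x\frac{|\Delta(x)|}{\{F(x)\bar F(x)\}^{2/5}}+\sup_x e^{-\kappa|x|}\left\{\frac{S_+(x)}{\sqrt{\mu_+(x)}}+\frac{S_-(x)}{\sqrt{\mu_-(x)}}\right\}.$$

Here $\kappa>0$ is a universal constant, fixed in Section 6.2.

**Theorem 2.2.** *There is a universal constant $C$ such that, for every standardized $P_0$ and every $P_1$, the distribution functions of the two projections satisfy*

$$\|G_1-G_0\|_\infty\le C\,\|F_1-F_0\|_{P_0}.$$

Now let $X_1,\dots,X_n$ be independent with law $P$. Let $\mathbb F_n$ be their empirical distribution function and $\widehat F_n$ the distribution function of $\hat f_n$. If all observations coincide, define the estimator arbitrarily. Put

$$R_+(x)=\frac{E(X-x)_+^2}{\mu_+(x)},\qquad R_-(x)=\frac{E(x-X)_+^2}{\mu_-(x)} .$$

**Lemma 2.3.** *If $P$ is standardized, then*

$$nE\|\mathbb F_n-F\|_P^2\le C\sum_{k\in\mathbb Z}e^{-2\kappa|k|}\{1+R_+(k)+R_-(k)\}.$$

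This suggests the following condition, which is affine invariant.

**(T)** $P$ has a finite variance, and $R_\pm(x)\le e^{o(|x|)}$ as $|x|\to\infty$.

The condition concerns each tail separately. It holds for bounded tails and for eventually log-concave tails. It holds for every tail with a finite second moment and $\mu_+(x)=e^{-o(x)}$, such as a Pareto or lognormal tail. It is preserved by finite mixtures. What it excludes are tails with exponentially long gaps.

**Theorem 2.4.** *Suppose that* (T) *holds.*

1. *$E\|\widehat F_n-G\|_\infty\le C_Pn^{-1/2}$. In particular, $\int g(\hat f_n-q)=O_p(n^{-1/2})$ for every $g$ of bounded variation.*
2. *If $K$ is a compact subset of $\mathcal M$, or more generally of the union of the affine pieces, then $\sup_K|\hat f_n-q|=O_p(n^{-1/2})$.*
3. *If $P$ has a log-concave density, then $C_P$ may be taken to be universal.*

*Proof.* Standardize $P$. Part 1 follows from Theorem 2.2, Lemma 2.3 and integration by parts. The event that all observations coincide has exponentially small probability.

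For part 3, $\mu_+$ is log-concave, so $R_+=2\int_x^\infty\mu_+/\mu_+(x)$ is nonincreasing. Also $R_+(x)\le C(1+|x|)$ for $x\le-2$, because the variance is bounded. The same applies to $R_-$.

For part 2, we may take $K$ to be an interval inside one affine piece. On that piece $v=\log(\hat f_n/q)$ is concave. Fix four separated compact intervals in the piece, two on each side of $K$, and let $\epsilon=\|\widehat F_n-G\|_\infty$. If $\epsilon$ is small, then $v$ is finite on their convex hull. By the mean value theorem, each interval contains a point where $|v|\le C\epsilon$. Concavity then gives $|v|\le C\epsilon$ on $K$. ∎

Some condition beyond a finite variance is needed.

**Proposition 2.5.** *There is a density with finite variance, with projection $q(x)=e^{-x}1_{\{x\ge0\}}$ and $\mathcal M=(1,\infty)$, such that $\sqrt n\sup_K|\hat f_n-q|$ is not $O_p(1)$ for any nondegenerate compact interval $K\subset\mathcal M$.*

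*Proof.* Let $x_1=2$ and $x_{j+1}=x_j+e^{x_j}/x_j$, and let $Y$ have density $q$. If $Y<2$, put $X=Y$. If $Y\in[x_j,x_{j+1})$, move $Y$ at random to one of the two endpoints, preserving its conditional mean, and then add an independent uniform variable on $[-1,1]$. Call the result $X$.

Then $X$ has a density, and Theorem 2.1 identifies $q$ and $\mathcal M$. Moreover,

$$EX^2\le C+\sum_je^{-x_j}(x_{j+1}-x_j)<\infty,\qquad P(X>x_j+1)\le x_je^{-2x_j}.$$

For $n=\lfloor e^{2x_j}/x_j\rfloor$, all observations are therefore at most $x_j+1$ with probability at least $1/4$.

Suppose that this happens and that $\sup_K|\hat f_n-q|\le Dn^{-1/2}$. By concavity, $\log(\hat f_n/q)\le CDn^{-1/2}(1+x)$ for all $x\ge0$. Since $\hat f_n$ has the same mean as the sample,

$$\bar X_n=\int_0^{x_j+1}x\hat f_n\le 1+CDn^{-1/2}-x_je^{-x_j-1}\le1+n^{-1/2}\big(CD-c\sqrt{x_j}\big).$$

By the central limit theorem, the probability of this tends to zero for every fixed $D$. ∎

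## 3. Limit distributions and $\sqrt n$-convergence of linear functionals

Let $P$ be standardized. For the limit theory we add two assumptions.

**(D)** $P$ has a density $p$ that is continuous on $I$.

**(F)** The projection has finitely many affine pieces.

No smoothness is required of $q$ where it is curved. At an isolated knot $\tau$, let $k_\tau>0$ be the drop in the slope of $\log q$, and put

$$\pi_\tau=\frac{p(\tau)-q(\tau)}{k_\tau}.$$

This is nonnegative, because $H''=p-q$ and $H$ has a minimum at $\tau$.

Let $\mathcal H$ be the closed convex cone of functions $h\in L_2(q)$ that are concave on each affine piece and affine on each component of $\mathcal M$. If $\pi_\tau>0$, then every $h\in\mathcal H$ is affine on either side of $\tau$, and we write $[h]_\tau=h(\tau+)-h(\tau-)$.

Let $\mathcal G=\{\delta\circ F:\delta\in C^1_c(0,1)\}$. For $\Delta\in\mathcal G$, let $h_\Delta$ be the unique minimizer over $\mathcal H$ of

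$$\Phi(h)=\frac12\int h^2q+\frac12\sum_{\tau:\,\pi_\tau>0}\pi_\tau[h]_\tau^2-\int h\,d\Delta, \tag{3.1}$$

and put $\Lambda\Delta(x)=\int_{-\infty}^xh_\Delta q$. Finally, let $\mathbb U_F=\mathbb U\circ F$, where $\mathbb U$ is a standard Brownian bridge.

**Theorem 3.1.** *Suppose that* (T), (D) *and* (F) *hold. The map $\Lambda$ is Lipschitz from $\|\cdot\|_P$ to $\|\cdot\|_\infty$. It therefore extends to the closure of $\mathcal G$, which contains almost all paths of $\mathbb U_F$. Put $\mathbb W=\Lambda\mathbb U_F$. Then, jointly with $\sqrt n(\mathbb F_n-F)\Rightarrow\mathbb U_F$:*

1. *$\sqrt n(\widehat F_n-G)\Rightarrow\mathbb W$ in the supremum norm on $\mathbb R$.*
2. *$\sqrt n(\hat f_n-q)\Rightarrow\mathbb W'$, uniformly on compact subsets of the affine pieces.*
3. *$\sqrt n\int g(\hat f_n-q)\Rightarrow-\int\mathbb W\,dg$ for every $g$ of bounded variation.*

*If every affine piece lies in $\mathcal M$, then $\mathbb W$ is a centred Gaussian process.*

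As for the Grenander estimator, a non-Gaussian limit can arise only when an affine piece contains a well-specified point. Chen and Wellner (2016) study the corresponding limit for convex least squares with a linear truth.

The middle term of (3.1) has no counterpart in the monotone problem. A jump in $h$ corresponds to moving a knot by a distance of order $n^{-1/2}$, and $\pi_\tau$ is the price of doing so. It couples neighbouring pieces. Without it the limit is explicit.

**Corollary 3.2.** *In Theorem 3.1, let $(a,b)\subset\mathcal M$ be an affine piece, neither endpoint of which is an isolated knot with $\pi_\tau>0$. Put $z(x)=(1,x)^T$, $\Gamma=\int_a^bzz^Tq$ and $\Omega=\int_a^bzz^Tp$. Then, for $x\in(a,b)$,*

$$\sqrt n\{\hat f_n(x)-q(x)\}\Rightarrow N\Big(0,\;q(x)^2\{z(x)^T\Gamma^{-1}\Omega\Gamma^{-1}z(x)-1\}\Big).$$

*Proof.* The restriction of $h$ to $(a,b)$ decouples in (3.1), so $h_\Delta=z^T\Gamma^{-1}\int_a^bz\,d\Delta$ there. By integration by parts this expression is continuous in $\|\cdot\|_P$, so it also holds for $\Delta=\mathbb U_F$. Since $H$ and $H'$ vanish at $a$ and $b$, we have $\int_a^bzp=\Gamma e_1$. The covariance matrix of $\int_a^bz\,d\mathbb U_F$ is thus $\Omega-\Gamma e_1e_1^T\Gamma$. ∎

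In example (2.1), the limiting variance is

$$p(a)\Big\{\frac1{2a}-p(a)\Big\}+\frac{9x^2}{4a^6}\int_{-a}^at^2p(t)\,dt .$$

The first term has the form found by Jankowski (2014) for the Grenander estimator. The second comes from estimating a slope.

**Remark 3.3.** If $P$ has a strictly log-concave density, then there are no affine pieces and $\Lambda$ is the identity. Hence $\|\widehat F_n-\mathbb F_n\|_\infty=o_p(n^{-1/2})$ on the whole line. Dümbgen and Rufibach (2009) proved this on compact intervals, under smoothness and curvature assumptions.

## 4. Beyond one dimension: A special case

For $d>1$, a point may be misspecified in some directions and not in others. Let $d=k+m$ with $k\ge1$ and $0\le m\le3$. Write $x=(s,y)\in[0,1]^k\times[0,1]^m$ and $\rho(t)=t(1-t)$. We consider densities $p$ on the cube that satisfy the following conditions.

**(Q)** $q=e^{-\phi_0}$ is a density on $[0,1]^d$, where $\phi_0(s,y)=c^Ts+\vartheta(y)$ and $\vartheta$ is convex and continuous.

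**(M)** $p=q+\sum_{j\le k}\partial_{jj}H_j$ is bounded away from $0$ and $\infty$. Each $H_j$ is twice continuously differentiable in $s_j$, with $H_j\asymp\rho(s_j)^2$ and $|\partial_jH_j|\le C\rho(s_j)$.

For integrable convex $\phi$ we have $\int\phi(p-q)=\sum_j\int H_j\,\partial_{jj}\phi\ge0$, with equality for $\phi_0$. It follows that $q$ is the projection of $p$. The functions $H_j$ play the role of $H$, so every interior point is misspecified in the $k$ directions $s_1,\dots,s_k$.

For an example, let the first $k$ coordinates be independent with density $1+(\rho^2/2)''=\frac12+6(s-\frac12)^2$, and let the others be independent truncated normal variables.

**Theorem 4.1.** *Suppose that* (Q) *and* (M) *hold. There is a constant $C$ such that, with probability tending to one, the Hellinger distance satisfies*

$$d_H(\hat f_n,q)\le n^{-2/(4+m)}(\log n)^C .$$

*Suppose further that $m\ge1$, that $K=S\times U$ is a nondegenerate compact box in $(0,1)^k\times(0,1)^m$, and that $\vartheta$ is strongly convex on $U$. Then, for a possibly larger $C$ and with probability tending to one,*

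$$n^{-2/(4+m)}(\log n)^{-C}\le\int_K|\hat f_n-q|\le n^{-2/(4+m)}(\log n)^{C}.$$

Taking $m=1$ shows that the local rate $n^{1/2}$ fails in every dimension $d\ge2$. Taking $m=0$ gives a nearly parametric rate in every dimension. In all cases $k$ affects only the logarithmic factor and the constants. By contrast, the worst-case Hellinger rate for a correct model is $n^{1/(d+1)}$ up to logarithms when $d\ge2$ [Kim and Samworth (2016); Kur, Dagan and Rakhlin (2019)].

## 5. Conclusion

In one dimension the log-concave MLE behaves as Jankowski (2014) predicted, provided that the tails have no very long gaps. Theorem 2.2 is deterministic, so it applies equally to dependent or resampled data whenever $\|\mathbb F_n-F\|_P$ can be bounded.

Our answer for $d>1$ is partial. Theorem 4.1 assumes that the misspecified directions are the same throughout the support, and it determines the rate only up to logarithms. We expect the same exponent locally when regions with different numbers of curved directions lie side by side, at least for $d\le3$. We have not proved this.

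## 6. Proofs

The proof of Theorem 2.2 starts where $|G_1-G_0|$ is largest and moves towards one tail, visiting zeros of the two functions $H_0$ and $H_1$ in turn. A discrepancy that is not explained by $F_1-F_0$ must grow geometrically, relative to a power of the density, and this is impossible. The mechanism resembles the exponential growth of cubic splines that vanish at their knots [Birkhoff and de Boor (1964)].

### 6.1. One step

Let $\Delta=F_1-F_0$, $S=S_+$, $\gamma=2/5$ and $\{i,j\}=\{0,1\}$. We use two facts about a log-concave density $q$. Its hazard $q/\bar G$ is nondecreasing. If $\log q$ has right derivative at most $-\lambda<0$ at $a$, then $\bar G(a)\le q(a)/\lambda$.

Call $a$ an *$i$-point with excess $M$* if

$$M=\bar G_i(a)-\bar G_j(a)>0,\qquad q_i(a)\le q_j(a),\qquad H_i(a)\ge H_j(a).$$

For such a point let $b=\inf\{x>a:H_i(x)=0\}\in[a,\infty]$. If $b>a$, then $\log q_i$ is affine on $(a,b)$, and we denote its slope by $-\lambda$. If $b=a$, put $\lambda=0$. Define

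$$Z=\sup_{x\ge a}|\Delta(x)|+\lambda_+S(a).$$

**Lemma 6.1.** *There are universal constants $C$ and $c_0<1$ with the following property. Either $M\le CZ$, or $a<b<\infty$ and $b$ is a $j$-point with $H_i(b)=0$ whose excess $M'$ satisfies*

$$M\le CZ+c_0e^{\gamma T_+}M',\qquad T=\lambda(b-a).$$

*In the second case, $q_l(b)\le e^{-T}q_l(a)$ for $l=0,1$.*

*Proof.* Put $W=\bar G_i-\bar G_j$ and $u=q_i-q_j=-W'$. The function $H_i-H_j$ has derivative $F_i-F_j+W$. It is nonnegative at $a$, and nonpositive at every zero of $H_i$ and at $\infty$. If $b=a$, letting such zeros decrease to $a$ gives $M\le|\Delta(a)|$. So assume $b>a$. Then

$$\int_a^bW\le E:=\Big|\int_a^b\Delta\Big|. \tag{6.1}$$

On $[a,b]$ we have $u=q_i(1-e^{-v})$, where $v=\log(q_i/q_j)$ is convex, possibly $+\infty$, and $v(a)\le0$. Thus $1-e^{-v}$ is first nonpositive and then nondecreasing.

We repeatedly use the following observation. If a function is first nonpositive and then nonnegative, and has integral zero, then its first moment is nonnegative.

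If $b=\infty$, then $\lambda>0$ and $\int_a^\infty u=M$. Compare $u$ with the multiple of $q_i$ that has the same integral. This gives $E\ge\int(x-a)u\ge M/\lambda$, so $M\le Z$.

Now let $\ell=b-a<\infty$ and $M'=-W(b)$. Then $\int_a^bu=M+M'$, and (6.1) can be written in two ways:

$$\ell M\le E+\int_a^b(b-x)u,\qquad \int_a^b(x-a)u\le E+\ell M'. \tag{6.2}$$

If $\int_a^bu\le0$, the sign pattern of $u$ gives $\int(b-x)u\le0$, so $M\le E/\ell\le Z$.

Otherwise choose $\beta\in(0,\infty]$ so that $u_\beta=q_i\{1-e^{-\beta(x-a)/\ell}\}$ has the same integral as $u$. By convexity of $v$, the difference $u-u_\beta$ is first nonpositive and then nonnegative, and $v(b)\ge\beta$. Let $\theta=\theta(T,\beta)$ be the mean of the density on $[0,1]$ proportional to $e^{-Ts}(1-e^{-\beta s})$. Then (6.2) gives

$$\theta(M+M')=\frac1\ell\int_a^b(x-a)u_\beta\le \frac E\ell+M'. \tag{6.3}$$

Since $\theta\ge\theta(T,\infty)\ge c/(1+T_+)$, we have $E/(\theta\ell)\le CZ$. Hence

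$$M\le CZ+\frac{1-\theta}{\theta}M'. \tag{6.4}$$

If $M'\le0$ we are done. If $M'>0$, then $b$ is a $j$-point. Also $q_j(b)\le q_i(b)=e^{-T}q_i(a)\le e^{-T}q_j(a)$, which is the last claim. It remains to treat the factor in (6.4), and there are two cases.

*Case 1: $T\ge-1$ and $\beta\ge\beta_0$, a large universal constant.* The concave function $\log q_j$ drops by at least $T+\beta\ge\beta-1$ over $[a,b]$. Therefore

$$M'\le\bar G_j(b)\le \ell\, q_i(b)\,\frac{e^{-\beta}}{\beta-1}.$$

On the other hand,

$$\theta(M+M')=\ell\, q_i(b)\int_0^1se^{T(1-s)}(1-e^{-\beta s})\,ds\ge c\,\ell\, q_i(b).$$

For large $\beta_0$ we get $M'\le\theta(M+M')/2$, and (6.3) yields $M\le 2E/(\theta\ell)\le CZ$.

*Case 2: $T<-1$ or $\beta<\beta_0$.* Put $r=(1-\theta)/\theta$. It is increasing in $T$, and $r(T,\beta)<r(T,\infty)$ for finite $\beta$. This includes the limit $\beta=0$, where the density is proportional to $se^{-Ts}$. We have $r(0,\infty)=1$, and for $T>0$

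$$r(T,\infty)=\frac{(T-1)e^T+1}{e^T-1-T}\le e^{T/3}.$$

To check the inequality, clear the denominator and compare Taylor coefficients. It reduces to $4^k\ge(k-1)3^k+3k+1$, which is an equality for $1\le k\le4$ and follows by induction for larger $k$.

Thus $r\le r(-1,\infty)<1$ for $T\le-1$, and $r\le e^{-1/15}e^{\gamma T}$ for $T\ge1$. On the compact set $[-1,1]\times[0,\beta_0]$, the function $re^{-\gamma T_+}$ is continuous and strictly less than $1$. So $r\le c_0e^{\gamma T_+}$ throughout Case 2. ∎

### 6.2. Proof of Theorem 2.2

The projection preserves the mean. It changes the mean absolute deviation by at most a universal factor [Barber and Samworth (2021)]. By the standard exponential envelope for isotropic log-concave densities [see Kim and Samworth (2016)], there is therefore a universal $B\ge1$ such that

$$q(x)\le Be^{-|x|/B} \tag{6.5}$$

whenever $|EX|\le2$ and $1/4\le E|X-EX|\le4$. We take $\kappa=1/(10B)$.

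Let $\epsilon=\|\Delta\|_{P_0}$. We may assume that $\epsilon$ is below a small universal constant. The mean and mean absolute deviation of $P_1$ are then within $C\epsilon$ of those of $P_0$, so (6.5) holds for both projections. Write $\mu_l$ for the function $\mu_+$ of $P_l$.

*A starting point.* Let $a_0$ maximize $|G_1-G_0|$, and choose $i$ so that $M_0=\bar G_i(a_0)-\bar G_j(a_0)>0$. Maximality gives $q_i(a_0-)\le q_j(a_0-)$ and $q_i(a_0+)\ge q_j(a_0+)$.

The density $q_i$ can jump at $a_0$ only if $a_0$ is the left end of its support, and then $H_i(a_0)=0$. Likewise, $q_j$ can jump only at the right end of its support, and then $H_j(a_0)=0$. In each of the four resulting cases, either

- $q_i(a_0)\le q_j(a_0)$ and $H_i(a_0)\ge H_j(a_0)$, or
- $q_j(a_0)\le q_i(a_0)$ and $H_j(a_0)\ge H_i(a_0)$.

In the first case $a_0$ is an $i$-point. In the second, $-a_0$ is a $j$-point of the reflected distributions. The norm is invariant under reflection, so we may assume the first case.

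Iterating Lemma 6.1 gives a finite or infinite sequence $a_0<a_1<\cdots$, with associated quantities $M_k,Z_k,T_k$. Put $\Psi(x)=\sup_{y\ge x}q_0(y)^\gamma$. By unimodality and the last claim of the lemma,

$$e^{\gamma (T_k)_+}\Psi(a_{k+1})\le\Psi(a_k). \tag{6.6}$$

We claim that

$$\min(M_0,Z_0)\le C\epsilon,\qquad \min(M_k,Z_k)\le C\epsilon\,\Psi(a_k)\quad(k\ge1). \tag{6.7}$$

It suffices to treat the two terms of $Z$ separately. Let $a=a_k$ be an $i$-point, and recall that $H_j(a)=0$ if $k\ge1$.

*The first term of $Z$.* It is at most $\epsilon\bar F_0(a)^\gamma$, which is enough for $k=0$. Let $k\ge1$. Since $H_j$ has a minimum at $a$, we have $\bar F_j(a)\le\bar G_j(a)\le\bar G_0(a)$.

If $\bar F_0(a)\le2\bar G_0(a)$, the term is at most $2\epsilon\bar G_0(a)^\gamma$. Otherwise $j=1$ and $\bar F_0(a)\le2|\Delta(a)|\le2\epsilon\bar F_0(a)^\gamma$. Then

$$M\le\bar G_0(a)\le\bar G_0(a)^\gamma\bar F_0(a)^{1-\gamma}\le2\epsilon\bar G_0(a)^\gamma .$$

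Finally, $\bar G_0(a)^\gamma\le C\Psi(a)$. Indeed, beyond the mode the hazard is at least $\|q_0\|_\infty$, and (6.5) gives $\|q_0\|_\infty\ge c$.

*The second term of $Z$.* Let $\lambda>0$. We find $z\le a$ and $l\in\{0,1\}$ such that, with $Q=q_i(z)$,

$$H_l(z)=0,\qquad \int_z^\infty\bar G_l\le Q/\lambda^2,\qquad M\le Q/\lambda. \tag{6.8}$$

For $k=0$, take $l=i$ and let $z$ be the left end of the component of $\{H_i>0\}$ that contains $(a,b)$. For $k\ge1$, take $l=j$ and $z=a$. Here (6.8) holds because $q_j(a)\ge q_i(a)$ and $\bar G_j(a)<\bar G_i(a)$, so the hazard of $q_j$ is at least $\lambda$ from $a$ onwards.

By (6.8), $\mu_l(z)\le Q/\lambda^2$, and hence $\mu_0(z)\le Q/\lambda^2+S(z)$. With $\epsilon'=\epsilon e^{\kappa|z|}$ we have $S(z)\le\epsilon'\sqrt{\mu_0(z)}$. Solving the quadratic inequality gives

$$\lambda S(a)\le\lambda S(z)\le\epsilon'\sqrt Q+\lambda\epsilon'^2 .$$

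If $\lambda\epsilon'\le\sqrt Q$, this is at most $2\epsilon'\sqrt Q$. If not, $M\le Q/\lambda\le\epsilon'\sqrt Q$. By (6.5), $\epsilon'\sqrt Q\le C\epsilon Q^\gamma$. Since $Q\le B$, and $Q\le q_0(a)$ when $k\ge1$, this proves (6.7).

*Summation.* Lemma 6.1, (6.6) and (6.7) give

$$M_0\le C\epsilon\sum_{k\ge0}c_0^k+\limsup_kc_0^k\,\frac{\Psi(a_0)M_k}{\Psi(a_k)},$$

where the last term is absent if the sequence is finite. If it is infinite, both hazards are positive at $a_0$. Then $M_k\le\bar G_i(a_k)\le C'q_i(a_k)\le C'q_0(a_k)$ for some finite $C'$, so the last term is zero. ∎

### 6.3. The empirical process

*Proof of Lemma 2.3.* Let $\Delta=\mathbb F_n-F$. For a VC-subgraph class with envelope $f$, the supremum of the normalized empirical process has second moment at most $CPf^2$ [van der Vaart and Wellner (1996), Theorem 2.14.1].

Apply this to indicators of half-lines, on dyadic blocks of $F$ and of $\bar F$. The first term of the norm contributes at most $C\sum_j2^{-j/5}$ to $nE\|\Delta\|_P^2$.

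Applied to the functions $(\cdot-y)_+$, $y\ge x$, it gives $nES_+(x)^2\le C\int_x^\infty\mu_+$. Fix an interval $[y,z]$, and let $x_j$ be its points with $\mu_+(x_j)=2^{-j}\mu_+(y)$. Since $S_+$ is nonincreasing,

$$nE\sup_{[y,z]}\frac{S_+^2}{\mu_+}\le C\sum_j\frac{\int_{x_j}^\infty\mu_+}{\mu_+(x_j)}\le C\int_y^\infty\frac{\mu_+(t)}{\mu_+(t\wedge z)}\,dt\le C\{z-y+R_+(z)\}. \tag{6.9}$$

Sum over unit intervals, and treat $S_-$ in the same way. ∎

**Lemma 6.2.** *Under* (T) *and* (D), *$\sqrt n(\mathbb F_n-F)\Rightarrow\mathbb U_F$ in the norm $\|\cdot\|_P$, and the paths of $\mathbb U_F$ lie almost surely in the closure of $\mathcal G$.*

*Proof.* We first show that

$$\sup_nnE\|(\mathbb F_n-F)1_{K^c}\|_P^2\to0$$

as the compact interval $K=[x_-,x_+]$ increases to $I$. Consider the part to the right of $x_+$. For the first term of the norm we obtain the tail of a convergent series.

In the second term, $S_+(x)$ is replaced by $S_+(x\vee x_+)$. By (6.9), the contribution of $x\ge x_1$ is small when $x_1$ is near the right end of $I$. For fixed $x_1$, the contribution of $x<x_1$ is at most $CE(X-x_+)_+^2/\mu_+(x_1)\to0$. Also, $S_-(x)$ is replaced by at most $2S_+(x_+)1_{\{x>x_+\}}$, and $\mu_-$ is bounded below there. The left part is symmetric, and the same bounds hold for $\mathbb U_F$.

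For functions supported in a fixed compact subset of $I$, we have $\|\cdot\|_P\le C\|\cdot\|_\infty$. So the convergence follows from Donsker's theorem. Truncating the path of $\mathbb U$ near $0$ and $1$ and smoothing it gives the approximation by $\mathcal G$. ∎

### 6.4. Smooth perturbations

The next argument computes a second-order epi-derivative in the sense of Rockafellar and Wets (1998, Chapter 13).

**Lemma 6.3.** *Assume* (D) *and* (F), *and let $\Delta\in\mathcal G$. Let $G_t$ be the distribution function of the projection of $F+t\Delta$. Then $(G_t-G)/t\to\Lambda\Delta$ uniformly as $t\downarrow0$.*

*Proof.* Let $\varphi_0=\log q$. For a concave function $\varphi=\varphi_0+th$ on $I$, Fubini's theorem gives $\int\varphi(q-p)=\int H\,d(-\varphi')$. This vanishes for $\varphi=\varphi_0$. The log-density $\varphi_t=\varphi_0+th_t$ of $G_t$ maximizes $\int\varphi\,d(F+t\Delta)-\int e^\varphi$. So $h_t$ minimizes

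$$\Phi_t(h)=\frac1{t^2}\int(e^{th}-1-th)q+\frac1{t^2}\int H\,d(-\varphi')-\int h\,d\Delta .$$

*Lower bound.* By Theorem 2.1, $th_t\to0$ locally uniformly. Since $\Phi_t(h_t)\le0$ and $\Delta'$ is bounded with compact support, the first two terms of $\Phi_t(h_t)$ are bounded.

As $e^x-1-x\ge(e^{x/2}-1)^2$, the functions $2(e^{th_t/2}-1)/t$ are bounded in $L_2(q)$. Along a subsequence they converge weakly to some $h$. Then $h_t\to h$ weakly in $L_2$ on compact sets, and $(G_t-G)/t\to\int_{-\infty}^{\cdot}hq$ uniformly.

On each affine piece $h_t$ is concave, so it converges locally uniformly and $h$ is concave. Moreover, $\int H\,d(-h_t')=O(t)$ over the piece, so $h$ is affine on the components of $\mathcal M$. Thus $h\in\mathcal H$.

Let $\pi_\tau>0$, and let $\nu_t$ be the measure $-\varphi_t''$ restricted to $(\tau-\eta,\tau+\eta)$. Its mass tends to $k_\tau$. Comparing the tangent lines of $\varphi_t$ at $\tau\pm\eta$ gives

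$$\int(x-\tau)\,d\nu_t=t[h]_\tau+o(t).$$

Near $\tau$ we have $H(x)\sim\frac12(p-q)(\tau)(x-\tau)^2$. By the Cauchy–Schwarz inequality and letting $\eta\to0$, the neighbourhood of $\tau$ contributes at least $\frac12\pi_\tau[h]_\tau^2$ to the second term in the limit. Hence $\liminf\Phi_t(h_t)\ge\Phi(h)$.

*Upper bound.* Consider the piecewise linear functions in $\mathcal H$ that have finitely many pieces and jump only at isolated knots. They are dense in $\mathcal H$. To see this, on an affine piece replace $h$ by its tangent lines near the ends, and discretize $-h''$ within its support. On the finitely many nondegenerate intervals of knots, approximate in $L_2$ with prescribed end values.

Let $h$ be such a function. If it has a break at a point of a nondegenerate interval of knots, replace the corresponding atom of $h''$ by a multiple of $\varphi_0''$ restricted to a small neighbourhood, with the same mass. This changes $h$ by an arbitrarily small uniform amount. For small $t$, the function $\varphi_0+th$ is now concave away from the isolated knots, and its curvature is carried by $\{H=0\}$.

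Near an isolated knot $\tau$, replace $\varphi_0+th$ by the minimum of its two affine continuations. This has a single kink of size $k_\tau+O(t)$ at $\tau+t[h]_\tau/k_\tau+o(t)$. It contributes $\frac12\pi_\tau[h]_\tau^2+o(1)$ to the second term of $\Phi_t$, and changes the others by $o(1)$. The first term converges by dominated convergence, since $|h|\le C(1+|x|)$ and $q$ has exponential tails.

Therefore $\limsup\Phi_t(h_t)\le\Phi(h_\Delta)$, and every subsequential limit is $h_\Delta$. ∎

### 6.5. Proof of Theorem 3.1

After an affine change of variables, which changes the norm only through $\kappa$ and constants, we would be free to restandardize. This is not needed: (6.5) and the proof of Theorem 2.2 apply unchanged to any distribution whose mean and mean absolute deviation are close to those of $P$. For $\Delta\in\mathcal G$ and small $t$, the distribution $F+t\Delta$ is of this kind, and its density lies between $p/2$ and $2p$. Its norm is therefore within a universal factor of $\|\cdot\|_P$.

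Applying Theorem 2.2 to $F+t\Delta$ and $F+t\Delta'$, and then Lemma 6.3, gives

$$\|\Lambda\Delta-\Lambda\Delta'\|_\infty\le C\|\Delta-\Delta'\|_P .$$

Now let $F_n$ be any distribution functions such that $\sqrt n(F_n-F)\to\Delta$ in $\|\cdot\|_P$, with $\Delta$ in the closure of $\mathcal G$. Let $G_n$ and $q_n$ belong to their projections. Comparing $F_n$ with $F+n^{-1/2}\Delta'$ for $\Delta'\in\mathcal G$, we obtain

$$\limsup_n\|\sqrt n(G_n-G)-\Lambda\Delta\|_\infty\le C\|\Delta-\Delta'\|_P .$$

The right side is arbitrarily small.

On an affine piece, the concave functions $\sqrt n\log(q_n/q)$ are locally bounded, by the proof of Theorem 2.4. They are thus locally equicontinuous. Every subsequential limit $h$ satisfies $hq=(\Lambda\Delta)'$. Hence $\sqrt n(q_n-q)\to(\Lambda\Delta)'$ locally uniformly on the piece.

Parts 1 and 2 now follow from Lemma 6.2 and the extended continuous mapping theorem [van der Vaart and Wellner (1996), Theorem 1.11.1]. Part 3 follows by integration by parts. If every affine piece lies in $\mathcal M$, then $\mathcal H$ is a linear space, so $\Lambda$ is linear. ∎

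### 6.6. Proof of Theorem 4.1

Put $L=\log n$, $r=n^{-1/(4+m)}$, $\nu=\mathbb P_n-P$, $\hat\phi=-\log\hat f_n$ and $u=\hat\phi-\phi_0$. All statements below hold with probability tending to one.

By Cule and Samworth (2010), $\hat f_n$ is bounded by a constant and converges to $q$ locally uniformly in the open cube. Fix $C_0$ with $\psi=\hat\phi+C_0\ge0$. The functional

$$\mathcal D(g)=\mathbb P_ng-\int g\hat f_n$$

is nonnegative for convex $g$ and vanishes at $\hat\phi$ (DSS, Remark 2.3). Consequently,

$$\mathrm{KL}(\hat f_n,q)+\mathcal D(\phi_0)=-\mathbb P_nu. \tag{6.10}$$

*Step 1: Boxes and a cutoff.* Partition $(0,1)$ into the intervals $[2^{-i-1},2^{-i}]$, $i\ge1$, and their reflections. Let $B$ range over the products of these intervals. Such boxes are customary for convex functions on polytopes; see Gao and Wellner (2017).

The concentric doubles $2B$ have bounded overlap, and $\Pi(x)=\prod_{j\le d}\rho(x_j)\asymp|B|$ on $2B$. At most $CL^d$ boxes have $|B|\ge1/n$.

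If $|B|\ge L^2/n$, each of the $2^d$ corner boxes of $2B\setminus B$ contains at least $cn|B|$ observations. Thus $\psi$ is finite on $B$. Every half-space whose boundary meets $B$ contains one of these corner boxes, so convexity gives

$$|B|\sup_B\psi\le C\,\mathbb P_n(\psi1_{2B}). \tag{6.11}$$

Let $V=r^4L^{k+5}$ and $\omega=\chi\{\log(\Pi/V)/\log L\}$. Here $\chi$ is smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Then

$$\rho(x_j)|\partial_j\omega|+\rho(x_j)^2|\partial_{jj}\omega|\le C/\log L .$$

Call a box that meets the support of $\omega$ *inner* if $\omega=1$ on $2B$, and *outer* otherwise. Let $\mathcal Z$ be the union of the doubles of the outer boxes. On $\mathcal Z$ we have $cV/L\le\Pi\le CV$. The set $\{\Pi\le CV\}$ has volume and empirical mass at most $r^4L^C$.

*Step 2: A lower bound for $\mathbb P_nu$.* Put $e(u)=e^{-u}-1+u\ge c\min(u^2,|u|)$, and define

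$$\mathcal E=\int\omega\,e(u)q+\mathbb P_n\{(1-\omega)\psi\}+\sum_{j\le k}\int\omega H_j\,\partial_{jj}\hat\phi .$$

All three terms are nonnegative. Write

$$\mathbb P_nu=\mathbb P_n\{(1-\omega)u\}+\int\omega uq+\int\omega u(p-q)+\nu(\omega u).$$

In the first term, $u\ge\psi-C$. The second is at least $\int\omega\,e(u)q-\int(1-\omega)q$, since $\int\omega\hat f_n\le1$. By integration by parts, the third equals

$$\sum_{j\le k}\Big\{\int\omega H_j\,\partial_{jj}\hat\phi-\int u\,(2\,\partial_jH_j\,\partial_j\omega+H_j\,\partial_{jj}\omega)\Big\}.$$

Using (M), we obtain

$$\mathbb P_nu\ge\mathcal E-|\nu(\omega u)|-\frac{C}{\log L}\int_{\mathcal Z}|u|-r^4L^C. \tag{6.12}$$

For a box $B$ that meets $\mathcal Z$, either $\omega\ge1/3$ on $2B$ or $\omega\le2/3$ on $2B$. Use the first term of $\mathcal E$ in the first case, and the second term together with (6.11) in the other. This gives

$$\int_{\mathcal Z}(1+|u|)\le C\mathcal E+r^4L^C. \tag{6.13}$$

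*Step 3: The empirical process.* Let $R$ be a box with sides $h_j$, and let $\phi$ be convex on $2R$. Then there is an affine function $\ell$ with

$$\sup_R|\phi-\ell|\le\frac C{|R|}\int_{2R}\sum_jh_j^2\,\partial_{jj}\phi. \tag{6.14}$$

Indeed, after scaling, the trace of the Hessian controls its total variation. Poincaré's inequality, applied twice, bounds the $L_1$ norm of $\phi-\ell$ on $2R$. Convexity turns this into a uniform bound on $R$.

Fix an inner or outer box $B$. At level $i$, divide each $s$-side of $B$ into $\lceil L\rceil$ equal parts and each $y$-side into $2^i\lceil1/r\rceil$ equal parts. Let $v_i$ be the volume of a cell, and put

$$\beta_B=L(nv_0)^{-1/2}\asymp L^{1+k/2}r^2|B|^{-1/2}\le C/L .$$

Stop at the last level with $nv_i\ge L^2$. If $m=0$, use level $0$ only. By Bernstein's inequality and a union bound, for all cells $R$ and all affine $\ell$,

$$\mathbb P_n(R)\le C|R|,\qquad|\nu(\omega\ell1_R)|\le CL\sqrt{|R|/n}\,\sup_R|\ell|. \tag{6.15}$$

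Define

$$A_B=\int_{\frac32B}\sum_{j\le k}\rho(x_j)^2\partial_{jj}\hat\phi,\qquad A_B'=\int_{\frac32B}\sum_{j\le d}\rho(x_j)^2\partial_{jj}(\hat\phi+\phi_0).$$

Integrating against a smooth cutoff shows that $A_B\le A_B'\le C\int_{2B}(1+|u|)$.

Apply (6.14) to $\hat\phi$ and to $\phi_0$ on each cell. Since $\phi_0$ is affine in $s$, this gives affine functions $\ell_R$ with

$$\sum_{R\text{ at level }i}|R|\sup_R|u-\ell_R|\le C(L^{-2}A_B+4^{-i}r^2A_B')=:e_i .$$

Telescope through the levels and use (6.15).

- Level $0$ contributes at most $C\beta_B(\int_B|u|+e_0)$.
- The passage to level $i$ contributes at most $C\beta_B2^{im/2}e_i$.
- The remainder at the last level $i$ is at most $Ce_i$.

We have $\beta_B2^{im/2}\le1$ at every level, and $\beta_B2^{im/2}\asymp1$ at the last level if $m\ge1$. As $m\le3$, summing gives

$$|\nu(\omega u1_B)|\le C\beta_B\int_{2B}|u|+CL^{-2}A_B+C\beta_Br^2|B|. \tag{6.16}$$

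When $m=0$ the terms involving $A_B'$ are absent, and the same bound holds.

For outer boxes, the right side is $o(1)\int_{2B}(1+|u|)$, and (6.13) applies. For inner boxes, (M) gives $\sum_BA_B\le C\mathcal E$. Also $\beta_B|u|\le\eta\,e(u)+C_\eta\beta_B^2$ for any fixed $\eta>0$ and large $n$. Both $\beta_B^2|B|$ and $\beta_Br^2|B|$ are at most $r^4L^C$. Altogether, $|\nu(\omega u)|\le\mathcal E/4+r^4L^C$.

Combining this with (6.10), (6.12) and (6.13) yields

$$\mathrm{KL}(\hat f_n,q)+\mathcal D(\phi_0)+\tfrac12\mathcal E\le r^4L^{C_1} \tag{6.17}$$

for some constant $C_1$. This proves both upper bounds in the theorem.

*Step 4: The lower bound.* Let $m\ge1$ and $\sigma=rL^{A}$, where $A(2-m/2)>C_1$. Take $\asymp\sigma^{-m}$ disjointly supported bumps $\chi_l(y)$ in $U$, all translates of one smooth nonnegative bump scaled to width $\sigma$. Put

$$h=-c\,\sigma^2\sum_l\operatorname{sign}(\nu\chi_l)\,\chi_l .$$

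For small $c$, the function $\phi_0+h$ is convex. Since $h$ does not depend on $s$, we have $\int h(p-q)=0$.

Comparing second and fourth moments gives $E|\nu\chi_l|\ge c(\sigma^m/n)^{1/2}$. The sum $\sum_l|\nu\chi_l|$ has variance $O(1/n)$, by bounded differences. It is therefore at least $c(n\sigma^m)^{-1/2}$. Now $\mathcal D(\phi_0+h)\ge0$ and (6.17) give

$$c\,\sigma^2(n\sigma^m)^{-1/2}\le r^4L^{C_1}+C\sigma^2\int_{[0,1]^k\times U}|\hat f_n-q| .$$

The left side equals $cr^4L^{A(2-m/2)}$, so the integral is at least $cr^2L^{-Am/2}$.

It remains to restrict the range of $s$. Let $S_\eta=[\eta,1-\eta]^k$ with $\eta=L^{-A'}$. By (6.17) and the Cauchy–Schwarz inequality, the part of the integral with $s\notin S_\eta$ is at most $C\sqrt\eta\,r^2L^{C_1/2}$. This is negligible for large $A'$. Since $|\hat f_n-q|\le C|u|$, we get $\int_{S_\eta\times U}|u|\ge cr^2L^{-Am/2}$.

On $S_\eta\times U$ we have $\omega=1$. Apply Poincaré's inequality in $s$ for each $y$. It gives functions $\ell_y$, affine in $s$, with

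$$\int_{S_\eta\times U}|u-\ell_y|\le C\eta^{-2}\mathcal E\le r^4L^C .$$

The $L_1$ norms of an affine function on $S_\eta$ and on $S$ are comparable. Hence $\int_K|u|\ge cr^2L^{-Am/2}$. Finally, $u\to0$ uniformly on $K$, so $|\hat f_n-q|\asymp|u|$ there. ∎
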